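\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,booktabs,hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ST}{\mathrm{ST}}

\begin{document}

\title{Murmurations for elliptic curves ordered by conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The murmurations of He, Lee, Oliver, and Pozdnyakov were found among all elliptic curves ordered by conductor. We give a formula for the murmuration density in this ordering: a series of Bessel functions indexed by the positive rationals, whose coefficients are explicit Euler products. We prove that it is the limiting correlation between the root number and the $n$th coefficient of the $L$-function, when $n$ runs over integers free of small prime factors. This is the conductor analogue of a theorem of Sawin and Sutherland. It is unconditional for curves whose height is at most the $26/25$th power of the conductor. It holds for all curves given Vojta's truncated height inequality, a proof of which has been announced. With $n$ restricted to primes, the statement for elliptic curves remains a conjecture. We prove it, over primes and with sharp cutoffs, for weighted families of newforms of weight $2$, and recover the same density as the local statistics of these families approach those of elliptic curves. Finally, we show that the density has mean value $1/2$, and that it is continuous but nowhere differentiable.
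\end{abstract}

\maketitle

\section{Introduction}

Let $E/\Q$ be an elliptic curve, with $L$-function $\sum a_n(E)n^{-s}$, conductor $N(E)$ and root number $\epsilon(E)$. Call a pair $(A,B)$ \emph{primitive at $p$} unless $p^4\mid A$ and $p^6\mid B$. The curve $E$ has exactly one model $y^2=x^3+Ax+B$ with $(A,B)\in\Z^2$ primitive at every prime, and we put $H(E)=\max(4|A|^3,27B^2)$. Averages are denoted by $\E$. A positive integer is \emph{$P$-rough} if none of its prime factors is $\le P$. Such integers have density $V(P)=\prod_{p\le P}(1-1/p)$.

The oscillations discovered by He, Lee, Oliver, and Pozdnyakov~\cite{HLOP}, in their now standard form weighted by the root number, are those of
\begin{equation}\label{average}
\E_{X<N(E)\le 2X}\Bigl[\frac{\log X}{X}\sum_{\substack{C_1X<p\le C_2X\\ p\text{ prime}}}\epsilon(E)a_p(E)\Bigr].
\end{equation}
Our aim is to identify the function that these averages trace out.

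The answer is built from the Bessel function $J_1$ and from local factors $c_{p,\nu}$, indexed by a prime $p$ and an integer $\nu$. These are introduced in Definition~\ref{def-c} and evaluated in Lemma~\ref{local-factors}. For $r\in\Q_{>0}$ let $c(r)=\prod_p c_{p,v_p(r)}$, the product being over all primes, and set
\begin{align}
M(u)&=2\pi\sqrt u\sum_{r\in\Q_{>0}}c(r)\,r\,J_1(4\pi r\sqrt u),\label{density}\\
\mathcal M(y)&=\frac{5}{6(2^{5/6}-1)}\int_1^2M(y/v)\,v^{-1/6}\,dv.\label{dyadic}
\end{align}
The product and the series converge absolutely, by Lemma~\ref{bounds}.

\begin{conjecture}\label{conj}
If $0<C_1<C_2$, then \eqref{average} tends to $\int_{C_1}^{C_2}\mathcal M(y)\,dy$ as $X\to\infty$.
\end{conjecture}

Our main theorem proves this with rough numbers in place of primes, and with a smooth cutoff. Let $\mathcal E_0$ be the set of curves with $H(E)\le N(E)^{26/25}$.

\begin{theorem}\label{main}
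Let $\mathcal E=\mathcal E_0$, or assume Vojta's truncated height inequality \cite[Conjecture 2.3]{Vojta} and let $\mathcal E$ be the set of all elliptic curves over $\Q$. For every $W\in C_c^\infty(0,\infty)$,
\begin{equation}\label{main-dyadic}
\lim_{P\to\infty}\lim_{X\to\infty}\E_{\substack{E\in\mathcal E\\ X<N(E)\le2X}}\Bigl[\frac{\epsilon(E)}{V(P)X}\sum_{n\ P\text{-rough}}W\Bigl(\frac nX\Bigr)a_n(E)\Bigr]=\int_0^\infty W(y)\mathcal M(y)\,dy
\end{equation}
and
\begin{equation}\label{main-local}
\lim_{P\to\infty}\lim_{X\to\infty}\E_{\substack{E\in\mathcal E\\ N(E)\le X}}\Bigl[\frac{\epsilon(E)}{V(P)N(E)}\sum_{n\ P\text{-rough}}W\Bigl(\frac n{N(E)}\Bigr)a_n(E)\Bigr]=\int_0^\infty W(u)M(u)\,du.
\end{equation}
The averages may be taken over isomorphism classes or over isogeny classes.
\end{theorem}

Vojta's inequality is used only through the estimate
\begin{equation}\label{tail}
\#\{E\notin\mathcal E_0: N(E)\le X\}=o(X^{5/6}).
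\end{equation}
Jeong, Oh, and Park \cite[Theorem 1.1 and Proposition 3.2]{JOP} deduce from that inequality that the number of curves with $N(E)<X$ is $cX^{5/6}+O(X^{7/9+\varepsilon})$, and that $O(X^{5/6+\varepsilon}Y^{-1/6}+X^{1/2+\varepsilon})$ of them have $H(E)/N(E)>Y$. Discarding conductors below $X^{1/2}$ and taking $Y=X^{1/50}$ gives \eqref{tail}. A proof of Vojta's inequality has been announced by OpenAI (see \cite[Theorem 2.2]{JOP}). We have not checked that proof, so we keep the inequality as an explicit hypothesis.

To write down the local factors, put $x=p^{-1/6}$ and
\begin{equation}\label{betagamma}
\begin{aligned}
\beta_p&=x^6(1+x+x^2+x^3+x^4+x^5),\\
\gamma_p&=x^{10}(1+x+3x^2+3x^3+3x^4+x^5+x^6),\qquad Z_p=1+\beta_p+\gamma_p.
\end{aligned}
\end{equation}
Let $\Tr_k(p)$ be the trace of the Hecke operator $T_p$ on cusp forms of weight $k$ and level $1$. Thus $\Tr_k(p)=0$ for $k<12$, and $\Tr_{12}(p)$ is Ramanujan's $\tau(p)$.

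\begin{lemma}\label{local-factors}
For every prime $p$, including $2$ and $3$, we have $c_{p,\nu}=0$ for $\nu\le-2$,
\[
c_{p,-1}=\frac1{Z_p(p-1)},\qquad c_{p,0}=1+\frac1{Z_p}\Bigl(\frac1{p^3}+\frac{\beta_p}p+\frac{\gamma_p}{p-1}\Bigr),
\]
and for $\nu\ge1$
\[
c_{p,\nu}=\frac1{Z_p\,p^{2\nu+1}}\Bigl((p+1)\beta_p-1-\Tr_{2\nu+2}(p)+\frac{1+\Tr_{2\nu+4}(p)}{p^2}\Bigr).
\]
\end{lemma}

We do not prove Conjecture~\ref{conj}, and we have not tested it numerically. Passing to it from Theorem~\ref{main} requires the heuristic of \cite{SS} that primes behave like rough numbers in this problem. Theorem~\ref{newforms} below proves that heuristic for families of newforms whose local statistics are arbitrarily close to those of elliptic curves. The same function $M$ therefore arises from two different relaxations of the problem. One keeps the elliptic curves and enlarges the set of primes, and the other keeps the primes and enlarges the set of elliptic curves.

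\subsection{History and prior work}

The experiments of \cite{HLOP} averaged $a_p(E)$ over curves of given rank with conductor in an interval. Sutherland~\cite{Sutherland} observed that the picture is invariant under scaling. Sarnak~\cite{Sarnak} introduced murmuration densities and related them to the phase transition in the one-level density studied in \cite{ILS}. Densities have since been established for several families of automorphic forms: by Zubrilina~\cite{Zubrilina} for newforms of growing squarefree level, in \cite{BBLLD,KL} for growing weight, and in \cite{LOP} for Dirichlet characters. Cowan~\cite{Cowan} treated elliptic curves under the ratios conjecture and further hypotheses.

The closest work to ours is that of Sawin and Sutherland~\cite{SS}. They proved the analogue of \eqref{main-local} for curves ordered by height. The use of rough numbers and of Voronoi summation is theirs. Kumar~\cite{Kumar} extended their result for unsieved sums to short intervals. For the conductor ordering, \cite[\S1.5]{SS} suggests guessing the local statistics and arguing conditionally, and it gives a prediction, without a theorem, for curves of prime conductor. We know of no earlier formula for the density of all curves in this ordering.

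The count of curves by conductor was predicted by Watkins~\cite{Watkins}, and the weighting of reduction types behind \eqref{betagamma} is that of his heuristic. Shankar, Shankar, and Wang~\cite{SSW} proved asymptotics for large subfamilies, and \cite{JOP} obtained the full count from Vojta's inequality. Proposition~\ref{count} below is a simple variant of these arguments. We include a proof because we need to prescribe the $L$-factor at any finite set of primes, including $2$ and $3$.

We do not separate the curves by rank, as \cite{HLOP} does. That would require the local statistics of curves of a given rank, which are not known.

\subsection{Definitions of the local factors}

Throughout, a newform has weight $2$ and trivial character. Elliptic curves are regarded as newforms by modularity \cite{BCDT}. Let $\Omega_p$ be the compact space consisting of the polynomials
\[
1-aT+pT^2\quad(a\in[-2\sqrt p,2\sqrt p]),\qquad 1\pm T,\qquad 1,
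\]
which we call good, multiplicative and additive. A newform $f$ determines elements $\omega_p(f)\in\Omega_p$ by $L(f,s)=\prod_p\omega_p(f)(p^{-s})^{-1}$.

We use four basic probability measures on $\Omega_p$. The first is the Sato--Tate measure $\ST_p$ on the good polynomials. The second, $\mathrm{Good}_p$, is the law of $1-a_p(E)T+pT^2$ when each isomorphism class of elliptic curves $E/\mathbb F_p$ has probability $1/(p|\Aut E|)$. The third, $\mathrm{Mult}_p$, gives mass $1/2$ to each of $1\pm T$. The fourth, $\mathrm{Add}_p$, is the point mass at $1$.

\begin{definition}\label{def-sigma}
Let $\sigma_p=Z_p^{-1}(\mathrm{Good}_p+\beta_p\,\mathrm{Mult}_p+\gamma_p\,\mathrm{Add}_p)$.
\end{definition}

This will be the law of $\omega_p(E)$ in the conductor ordering. For example, good, multiplicative and additive reduction at $2$ have probabilities about $0.160$, $0.368$ and $0.472$. In the height ordering, good reduction at $2$ has probability about $0.002$.

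\begin{definition}\label{def-c}
For $\omega\in\Omega_p$ and $k\in\Z$, define $e_k(\omega)$ and $b_k(\omega)$ by the Laurent expansions, valid for $0<|z|<\sqrt p$,
\[
\frac1{\omega(z/p)}=\sum_ke_k(\omega)z^k,\qquad \frac1{1-1/p}\cdot\frac{\omega(1/(pz))}{\omega(z/p)}=\sum_kb_k(\omega)z^k.
\]
For a probability measure $\theta_p$ on $\Omega_p$, write $e_k(\theta_p)$ and $b_k(\theta_p)$ for the integrals of these functions. Put $c_{p,\nu}=b_{2\nu}(\sigma_p)$.
\end{definition}

The quotient defining $b_k$ is the local ratio that appears in the recipe of \cite{CFZ}. Let
\[
K(y)=2\pi\sqrt y\,J_1(4\pi\sqrt y),
\]
so that $K(y)\ll y^{1/4}$ for all $y>0$.

\begin{definition}\label{def-admissible}
A collection $\theta=(\theta_p)_p$ of probability measures is \emph{admissible} if
\[
\sum_p\sum_kp^{k/4}\bigl(|b_k(\theta_p)-1_{k=0}|+|e_k(\theta_p)-1_{k=0}|\bigr)<\infty.
\]
In that case we put
\[
M_\theta(u)=\sum_{\xi\in\Q_{>0}}K(\xi u)\prod_pb_{v_p(\xi)}(\theta_p).
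\]
\end{definition}

We will see that $\sigma$ is admissible and that only squares $\xi=r^2$ contribute to $M_\sigma$, so that $M_\sigma=M$.

\subsection{Strategy of the proof}

We remove the small primes from $L(E,s)$ by multiplying by the polynomials $\omega_p(E)$, and then apply the functional equation. Unlike the use of additive characters in \cite{SS}, this treats all reduction types alike. It expresses the sum for a single curve as a rapidly convergent series that depends only on the local factors of the curve. For fixed $P$ the series is bounded uniformly in $E$, so it is enough to know the limiting distribution of the local factors, with no rate of convergence.

To find that distribution we sort the curves by the ratio $q$ of discriminant to conductor. The curves with a given $q$ fill a region whose area is proportional to $(qX)^{5/6}$. By Ogg's formula, a fibre at $p$ with $m$ components is therefore favoured by a factor $p^{5(m-1)/6}$. Summing over Kodaira types gives \eqref{betagamma}.

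\subsection{Additional results}

By a \emph{family} we mean a sequence of finitely supported probability measures on the set of newforms, with expectations $\E_j$. It has \emph{local distribution} $\theta$ if, for each $P$, the law of $(\omega_p(f))_{p\le P}$ converges weakly to $\prod_{p\le P}\theta_p$. Write
\[
S_P(f,W)=\frac{\epsilon(f)}{V(P)N(f)}\sum_{n\ P\text{-rough}}W\Bigl(\frac n{N(f)}\Bigr)a_n(f).
\]
The method of \cite{SS} then takes the following general form.

\begin{proposition}\label{general}
If a family has an admissible local distribution $\theta$, then $M_\theta$ is continuous, and for every $W\in C_c^\infty(0,\infty)$
\[
\lim_{P\to\infty}\lim_{j\to\infty}\E_j[S_P(f,W)]=\int_0^\infty W(u)M_\theta(u)\,du.
\]
\end{proposition}

We next construct families for which rough numbers can be replaced by primes. Call $\theta$ \emph{polynomial} if $\theta_p=\ST_p$ for all but finitely many $p$, and each remaining $\theta_p$ is a convex combination of $\mathrm{Mult}_p$, $\mathrm{Add}_p$ and a probability measure $w_p(a)\ST_p$, where $w_p$ is a polynomial that is nonnegative on $[-2\sqrt p,2\sqrt p]$.

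To such a $\theta$ we attach a family $\mathcal F_\ell(\theta)$, indexed by large primes $\ell$. Suppose first that each $\theta_p$ is of only one of the three kinds. Let $R$ be the product of the primes with $\theta_p=\mathrm{Mult}_p$. Let $\chi$ be a real primitive character whose conductor $D$ is divisible by exactly the primes with $\theta_p=\mathrm{Add}_p$. Then $\mathcal F_\ell(\theta)$ consists of the newforms $f=g\otimes\chi$, where $g$ is a newform of level $R\ell$. The probability of $f$ is proportional to $h_g\prod_pw_p(a_p(f))$, where $h_g>0$ is the harmonic weight, namely the reciprocal of the value at $s=1$ of $\sum_{(n,R\ell)=1}a_{n^2}(g)n^{-s-1}$. For a general polynomial $\theta$, expand $\prod_p\theta_p$ as a finite convex combination of products of this special kind, and take the same combination of families.

\begin{theorem}\label{newforms}
Let $\theta$ be polynomial. Then $\theta$ is admissible and is the local distribution of $\mathcal F_\ell(\theta)$, and for all $0<C_1<C_2$
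\[
\lim_{\ell\to\infty}\E_{f\in\mathcal F_\ell(\theta)}\Bigl[\frac{\log N(f)}{N(f)}\sum_{\substack{C_1N(f)<p\le C_2N(f)\\p\text{ prime}}}\epsilon(f)a_p(f)\Bigr]=\int_{C_1}^{C_2}M_\theta(u)\,du.
\]
Moreover, there are polynomial $\theta^{(j)}$ such that $\theta^{(j)}_p\to\sigma_p$ weakly for every $p$ and $M_{\theta^{(j)}}\to M$ uniformly on bounded intervals.
\end{theorem}

Our last result describes the function $M$ itself.

\begin{theorem}\label{shape}
\begin{enumerate}
\item As $y\to\infty$,
\[
\frac1y\int_0^yM(u)\,du=\frac12+O(y^{-1/8})\qquad\text{and}\qquad\mathcal M(y)=\frac12+O(y^{-1/8}).
\]
\item On compact subsets of $(0,\infty)$, the function $M$ is H\"older continuous of every exponent less than $2/5$.
\item There are no $u_0>0$ and $\alpha>3/4$ such that $M(u)-M(u_0)=O(|u-u_0|^\alpha)$ as $u\to u_0$. In particular, $M$ is nowhere differentiable.
\end{enumerate}
\end{theorem}

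Since $\mathcal M(y)\to0$ as $y\to0$, part (1) exhibits the transition from $0$ to $1/2$ that is expected from the one-level density \cite{Sarnak}. Zubrilina~\cite{Zubrilina} proved the corresponding fact for her density. Part (3) has no counterpart there, as her density is piecewise analytic. The roughness we detect comes from the terms $\tau(p)$ in Lemma~\ref{local-factors}. It is hidden in plots over dyadic ranges of conductors, because $\mathcal M$ is continuously differentiable.

Theorems~\ref{newforms} and~\ref{shape} are unconditional. Remark~\ref{others} extends them to the densities of \cite{SS}.

\section{Proofs}

We first prove Proposition~\ref{general}. We then compute the local factors, count curves, and deduce Theorem~\ref{main}. Theorems~\ref{newforms} and~\ref{shape} come last.

For $k\ge0$ we have $e_k(\omega_p(f))=a_{p^k}(f)/p^k$, and $|e_k(\omega)|\le(k+1)p^{-k/2}$ for all $\omega\in\Omega_p$. For $W\in C_c^\infty(0,\infty)$ put $\widehat W(y)=\int_0^\infty W(u)K(yu)\,du$.

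\begin{lemma}\label{voronoi}
We have $\widehat W(y)\ll_Wy^{-2}$. For every newform $f$,
\begin{equation}\label{voronoi-eq}
S_P(f,W)=\sum_{\xi\in\Q_{>0}}\widehat W(\xi)\prod_{p\le P}b_{v_p(\xi)}(\omega_p(f))\prod_{p>P}e_{v_p(\xi)}(\omega_p(f)).
\end{equation}
For fixed $P$ and $W$, the series is dominated by a convergent series independent of $f$.
\end{lemma}

\begin{proof}
Let $\widetilde W$ be the Mellin transform of $W$, and let $G(s)=(2\pi)^{2s-2}\Gamma(2-s)/\Gamma(s)$. The classical formula for the Mellin transform of $J_1$ gives $\int_0^\infty K(y)y^{-s}dy=G(s)$ for $5/4<\Re s<2$. Hence
\[
\widehat W(y)=\frac1{2\pi i}\int\widetilde W(s)G(s)y^{s-1}\,ds,
\]
and the contour may be any vertical line to the left of $2$. The line $\Re s=-1$ gives the stated bound.

Write $N=N(f)$. The functional equation says that $\epsilon(f)N^{s-1}L(f,s)=G(s)L(f,2-s)$. Integrating against $\widetilde W(s)$ and moving the contour gives the Voronoi formula
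\begin{equation}\label{plain-voronoi}
\frac{\epsilon(f)}N\sum_na_n(f)W\Bigl(\frac nN\Bigr)=\sum_n\frac{a_n(f)}n\widehat W(n).
\end{equation}
Now write $\prod_{p\le P}\omega_p(f)(p^{-s})=\sum_dm_dd^{-s}$, a finite sum. Its product with $L(f,s)$ is the sum of $a_n(f)n^{-s}$ over $P$-rough $n$. Applying \eqref{plain-voronoi} to the functions $u\mapsto W(du)$, we get
\[
S_P(f,W)=\frac1{V(P)}\sum_d\sum_n\frac{m_d}d\,\frac{a_n(f)}n\,\widehat W\Bigl(\frac nd\Bigr).
\]
Collecting the terms with $n/d=\xi$ gives \eqref{voronoi-eq}. The coefficient of $\widehat W(\xi)$ is $O_P(1)$, and it vanishes unless $\xi\prod_{p\le P}p^2$ is an integer. This proves the last claim.
\end{proof}

Let $\mathcal A$ be the Banach algebra of formal sums $\alpha=\sum_{\xi\in\Q_{>0}}\alpha(\xi)[\xi]$, with product $[\xi][\xi']=[\xi\xi']$ and norm $\|\alpha\|=\sum|\alpha(\xi)|\xi^{1/4}$. For $\alpha\in\mathcal A$, the function $M[\alpha](u)=\sum\alpha(\xi)K(\xi u)$ is continuous and satisfies
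\begin{equation}\label{norm}
M[\alpha](u)\ll\|\alpha\|u^{1/4}.
\end{equation}
Put $b(\theta_p)=\sum_kb_k(\theta_p)[p^k]$ and $e(\theta_p)=\sum_ke_k(\theta_p)[p^k]$. By the bound on $e_k(\omega)$, these elements of $\mathcal A$ depend continuously on $\theta_p$ in the weak topology. Admissibility says that $\sum_p(\|b(\theta_p)-1\|+\|e(\theta_p)-1\|)<\infty$. It ensures that the products of these elements converge in $\mathcal A$, and that $M_\theta=M[\prod_pb(\theta_p)]$.

\begin{proof}[Proof of Proposition \ref{general}]
Since $e_0=1$, each term of \eqref{voronoi-eq} is a continuous function of finitely many of the $\omega_p(f)$. Dominated convergence gives
\begin{equation}\label{alphaP}
\lim_j\E_j[S_P(f,W)]=\int_0^\infty W(u)M[\alpha_P](u)\,du,\qquad\alpha_P=\prod_{p\le P}b(\theta_p)\prod_{p>P}e(\theta_p).
\end{equation}
As $P\to\infty$ we have $\alpha_P\to\prod_pb(\theta_p)$ in $\mathcal A$, and \eqref{norm} finishes the proof.
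\end{proof}

\begin{proof}[Proof of Lemma \ref{local-factors}]
If $\omega=1-aT+pT^2$, then $(1-1/p)b_k=e_k-\frac ape_{k+1}+\frac1pe_{k+2}$. For $k\ge-1$ we have the recurrence $\frac ape_{k+1}=e_{k+2}+\frac1pe_k$. Therefore
\begin{equation}\label{b-good}
b_{-2}=\frac1{p-1},\qquad b_k=e_k-e_{k+2}\quad(k\ge-1).
\end{equation}
If $\omega=1-aT$ with $a\in\{0,\pm1\}$, then $e_k=(a/p)^k$ for $k\ge0$, and
\[
b_{-2}=0,\qquad b_k=\frac{e_k-e_{k+2}}{1-1/p}\quad(k\ge-1).
\]
In both cases $b_k=0$ for $k<-2$.

The measure $\sigma_p$ is invariant under $a\mapsto-a$, so $e_k(\sigma_p)=b_k(\sigma_p)=0$ for odd $k$. The Eichler--Selberg trace formula gives (see \cite{Birch}, or \cite[Lemma 25]{SS} for all $p$)
\begin{equation}\label{birch}
e_{2\nu}(\mathrm{Good}_p)=-\frac{1+\Tr_{2\nu+2}(p)}{p^{2\nu+1}}\qquad(\nu\ge1).
\end{equation}
For $\nu\ge0$ we also have $b_{2\nu}(\mathrm{Mult}_p)=(1+1/p)p^{-2\nu}$ and $b_{2\nu}(\mathrm{Add}_p)=\frac p{p-1}1_{\nu=0}$. Adding the three contributions gives the lemma.
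\end{proof}

\begin{lemma}\label{bounds}
With absolute implied constants, we have $c_{p,0}>0$ and
\begin{gather*}
c_{p,-1}=p^{-1}+O(p^{-2}),\qquad c_{p,0}=1+O(p^{-2}),\qquad c_{p,5}=-\tau(p)p^{-11}+O(p^{-13/2}),\\
c_{p,\nu}\ll p^{-\nu-3/2}\quad(1\le\nu\le4),\qquad c_{p,\nu}\ll\nu p^{-\nu-1/2}\quad(\nu\ge5).
\end{gather*}
The series $\sum_r|c(r)|r^s$ converges for $0<s<9/10$. The collection $\sigma$ is admissible, and $M_\sigma=M$.
\end{lemma}

\begin{proof}
We have $\beta_p,\gamma_p\ll1/p$. The trace $\Tr_{2\nu+2}(p)$ vanishes for $\nu\le4$, and is $O(\nu p^{\nu+1/2})$ in general by Deligne's bound. The estimates now follow from Lemma~\ref{local-factors}.

The series $\sum|c(r)|r^s$ is an Euler product whose factors are $1+O(p^{-1-s}+p^{-3/2}+p^{5s-11/2})$, so it converges in the stated range. By \eqref{birch}, the two upper bounds for $c_{p,\nu}$ with $\nu\ge1$ also hold for $e_{2\nu}(\sigma_p)$. The sum over $k$ in Definition~\ref{def-admissible} is therefore $O(p^{-3/2})$. Finally, $M_\sigma(u)=\sum_rc(r)K(r^2u)$, which is \eqref{density}.
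\end{proof}

We turn to the distribution of local factors among elliptic curves. Let $\Delta=-16(4A^3+27B^2)$, and let $\mathcal P_p$ be the set of $(A,B)\in\Z_p^2$ that are primitive at $p$ and have $\Delta\ne0$. Let $f_p$ be the conductor exponent of the corresponding curve over $\Q_p$, and put $k_p=v_p(\Delta)-f_p$. On $\mathcal P_p$ we have $k_p\ge0$ and $f_p\le8$. By Tate's algorithm \cite[IV.9]{Silverman2}, both $k_p$ and $\omega_p$ are locally constant there. Define the measure
\[
\lambda_p=p^{5k_p/6}\,dA\,dB.
\]

\begin{lemma}\label{local-measure}
The mass $\lambda_p(\mathcal P_p)$ is finite. The law of $\omega_p$ on $\mathcal P_p$, under $\lambda_p/\lambda_p(\mathcal P_p)$, is $\sigma_p$. For $p\ge5$ and $k\ge1$, the subset of $\mathcal P_p$ where $k_p=k$ has Haar measure $O(p^{-k-1})$.
\end{lemma}

\begin{proof}
We first pass to general Weierstrass equations. On $\Q_p^2\setminus\{\Delta=0\}$ we have $\lambda_p=p^{-5f_p/6}|\Delta|_p^{-5/6}dA\,dB$. This measure is invariant under $(A,B)\mapsto(p^4A,p^6B)$, and so is the isomorphism class of the curve. We may thus replace the fundamental domain $\mathcal P_p$ for this action by another one: the set $\mathcal D_p$ of pairs in $\Q_p^2$ for which $v_p(\Delta)$ equals the valuation of the minimal discriminant.

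Each Weierstrass equation $(a_1,a_2,a_3,a_4,a_6)$ over $\Q_p$ comes from a unique pair $(A,B)$ by a unique substitution $x\mapsto x+r$, $y\mapsto y+sx+t$. The map $(s,r,t,A,B)\mapsto(a_1,\dots,a_6)$ is triangular, with constant Jacobian $12$. The equation is minimal exactly when it is integral and $(A,B)\in\mathcal D_p$. For $(A,B)\in\mathcal D_p$, the substitutions giving an integral equation form one coset of the group of substitutions with $r,s,t\in\Z_p$ \cite[VII.1.3]{Silverman1}, and such a coset has measure $1$. So Haar measure on minimal equations maps to $|12|_p$ times Haar measure on $\mathcal D_p$.

On $\mathcal D_p$, Ogg's formula gives $k_p=m-1$, where $m$ is the number of geometric components of the special fibre. The Haar measures of the sets of minimal equations of each Kodaira type are given by the same formulas for all $p$ \cite[Proposition 2.2 and \S5]{CS}. They are listed below, after division by $1-1/p$. (The types $\mathrm I_n^*$ with $n\ge1$ share their total mass in a geometric progression, since each step of Tate's subprocedure continues with probability $1/p$.) In the last column we have multiplied by $p^{5(m-1)/6}$ and written $x=p^{-1/6}$.
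\begin{center}
\begin{tabular}{lccc}
\toprule
type&$m$&measure&weighted measure\\
\midrule
$\mathrm I_0$&$1$&$1$&$1$\\
$\mathrm I_n$, $n\ge1$&$n$&$(1-1/p)p^{-n}$&$(1-x^6)x^{n+5}$\\
II, III, IV&$1,2,3$&$p^{-2},\ p^{-3},\ p^{-4}$&$x^{12},\ x^{13},\ x^{14}$\\
$\mathrm I_0^*$&$5$&$p^{-5}$&$x^{10}$\\
$\mathrm I_n^*$, $n\ge1$&$n+5$&$(1-1/p)p^{-n-5}$&$(1-x^6)x^{n+10}$\\
$\mathrm{IV}^*$, $\mathrm{III}^*$, $\mathrm{II}^*$&$7,8,9$&$p^{-7},\ p^{-8},\ p^{-9}$&$x^{12},\ x^{13},\ x^{14}$\\
\bottomrule
\end{tabular}
\end{center}
In the last column, the multiplicative types sum to $\beta_p$ and the additive types sum to $\gamma_p$.

Given good reduction, the equation modulo $p$ is uniformly distributed among smooth Weierstrass equations. A curve $E/\mathbb F_p$ has $(p-1)p^3/|\Aut E|$ such equations, so $\omega_p$ then has law $\mathrm{Good}_p$. The unramified quadratic twist is $(A,B)\mapsto(d^2A,d^3B)$ for a suitable unit $d$. It preserves $\lambda_p$ and exchanges split and nonsplit multiplicative reduction. This identifies the law of $\omega_p$ with $\sigma_p$.

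For $p\ge5$ we have $\mathcal D_p=\mathcal P_p$, and the last assertion can be read from the table.
\end{proof}

It follows that $\lambda_p(\mathcal P_p)=1+O(p^{-7/6})$. Let $V_\infty$ be the area of the region $|\Delta|\le1$ in $\mathbb R^2$. It is finite, because the vertical sections have length $O(|A|^{-3/2})$. Put $C_0=V_\infty\prod_p\lambda_p(\mathcal P_p)$.

\begin{proposition}\label{count}
Let $S$ be a finite set of primes, and choose $\eta_p\in\Omega_p$ for $p\in S$. With $\mathcal E$ as in Theorem~\ref{main},
\[
\#\{E\in\mathcal E:N(E)\le X,\ \omega_p(E)=\eta_p\text{ for }p\in S\}=\Bigl(C_0\prod_{p\in S}\sigma_p(\{\eta_p\})+o(1)\Bigr)X^{5/6}.
\]
Only $o(X^{5/6})$ curves in $\mathcal E$ with $N(E)\le X$ have a rational isogeny of prime degree.
\end{proposition}

\begin{proof}
By \eqref{tail} we may take $\mathcal E=\mathcal E_0$. Let $n_q(X)$ be the number of curves in the displayed set with $|\Delta|/N(E)=q$, that is, with $k_p=v_p(q)$ for all $p$. Since $|\Delta|\le32H$, only $q\le32X^{1/25}$ occur. The pairs counted by $n_q(X)$ lie in the region
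\[
\mathcal R_q=\{|\Delta|\le qX,\ H\le X^{26/25}\},
\]
which has area at most $V_\infty(qX)^{5/6}$ and diameter $O(X^{13/25})$. By Davenport's lemma \cite{Davenport}, the number of points of $\mathcal R_q$ in a given class of $\Z^2$ modulo $Q$ is
\begin{equation}\label{davenport}
Q^{-2}\operatorname{area}(\mathcal R_q)+O(X^{13/25}/Q+1).
\end{equation}

First fix $q$. Let $U_{p,q}\subset\mathcal P_p$ be the compact open set where $k_p=v_p(q)$ and, if $p\in S$, also $\omega_p=\eta_p$. We claim that
\begin{equation}\label{fixed-q}
\lim_{X\to\infty}\frac{n_q(X)}{X^{5/6}}=V_\infty q^{5/6}\prod_p\operatorname{vol}(U_{p,q}).
\end{equation}
For the upper bound, keep only the conditions at primes $p\le y$, apply \eqref{davenport}, and let $y\to\infty$.

For the lower bound, fix $T>1$ and take $y$ larger than $q$ and the primes in $S$. Count the pairs with $X/T\le|\Delta|\le qX$ and $H\le TX$ that lie in $U_{p,q}$ for all $p\le y$. Among them, $O_T(X^{5/6}y^{-9})$ fail to be primitive at some prime $p>y$. By \cite[Proposition 3.16]{BS}, the number of elliptic curves of height at most $TX$ whose discriminant is divisible by $p^2$ is $O((TX)^{5/6}p^{-3/2})$, uniformly in $p$. So after we discard $O_T(X^{5/6}y^{-1/2})$ pairs, the rest are primitive everywhere and have $k_p=0$ for all $p>y$. These have $N(E)=|\Delta|/q\ge X/(qT)$, and hence belong to $\mathcal E_0$ for large $X$. Letting $X$, $y$ and $T$ tend to infinity, in this order, proves \eqref{fixed-q}.

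Next we bound $n_q(X)$ uniformly in $q$. Suppose that $p^k$ exactly divides $q$, with $k\ge1$. If $p\ge5$ and $p\mid\Delta$, then $f_p$ is $2$ or $1$ according as $p$ divides $A$ or not. So for $p\ge5$, the condition of being primitive with $k_p=k$ depends only on $(A,B)$ modulo $p^{6k}$. It has measure $O(p^{-k-1})$ by Lemma~\ref{local-measure}. If $p\le3$, we use the weaker condition of being primitive with $p^k\mid\Delta$, which again depends only on $(A,B)$ modulo $p^{6k}$. It has measure $O(p^{-k})=O(p^{-k-1})$, because the gradient of $\Delta$ does not vanish on the compact set of primitive pairs. Thus the pairs counted by $n_q(X)$ occupy a proportion at most $q^{-1}\prod_{p\mid q}(C/p)$ of the classes modulo $q^6$, for an absolute constant $C$. By \eqref{davenport},
\[
n_q(X)\ll X^{5/6}q^{-1/6}\prod_{p\mid q}\frac Cp+q^6X^{13/25}+q^{12}.
\]
The coefficient of $X^{5/6}$ is summable over all $q$. The other two terms contribute $O(X^{4/5})$ when summed over $q\le32X^{1/25}$. We may therefore sum \eqref{fixed-q} over $q$. The sum factors as an Euler product, and Lemma~\ref{local-measure} gives the first assertion.

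By Mazur's theorem \cite{Mazur}, a rational isogeny of prime degree has degree $\ell\le163$. Fix such an $\ell$. If $E$ has an $\ell$-isogeny and good reduction at $p\ne\ell$, then $T^2-a_p(E)T+p$ is reducible modulo $\ell$. Some element of $\mathbb F_{\ell^2}\setminus\mathbb F_\ell$ has norm $p$, so there is an integer $0\le a<\ell$ for which $T^2-aT+p$ is irreducible modulo $\ell$. For large $p$, Deuring's theorem provides a curve over $\mathbb F_p$ with trace $a$. The isogeny therefore excludes a point of $\Omega_p$ whose $\sigma_p$-measure is $\gg1/p$. Since $\sum1/p$ diverges, the second assertion follows from the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $p$, the polynomial $\omega_p(E)$ takes only finitely many values. Proposition~\ref{count} therefore shows that the curves of $\mathcal E$ with $N(E)\le X$ have local distribution $\sigma$. Now \eqref{main-local} follows from Proposition~\ref{general} and Lemma~\ref{bounds}.

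For \eqref{main-dyadic}, put $v=N(E)/X\in(1,2]$. The quantity in brackets is $S_P(E,W_v)$, where $W_v(u)=vW(vu)$, and $\widehat{W_v}(\xi)=\widehat W(\xi/v)$. Apply Proposition~\ref{count} at $v_0X$ for each fixed $v_0\in[1,2]$. It shows that $v$ and any finite set of local factors become independent as $X\to\infty$, with $v$ distributed according to
\[
d\rho(v)=\frac{5\,v^{-1/6}\,dv}{6(2^{5/6}-1)}.
\]
The domination in Lemma~\ref{voronoi} is uniform for $v\in[1,2]$. With $\alpha_P$ as in \eqref{alphaP} for $\theta=\sigma$, the inner limit is therefore
\[
\sum_\xi\alpha_P(\xi)\int_1^2\widehat W(\xi/v)\,d\rho(v)=\int_0^\infty W(y)\int_1^2M[\alpha_P](y/v)\,d\rho(v)\,dy.
\]
By \eqref{norm}, this tends to $\int W\mathcal M$ as $P\to\infty$.

For fixed $P$, the quantities being averaged are bounded. By Proposition~\ref{count}, all but $o(X^{5/6})$ of the curves are alone in their isogeny class. Hence the averages over isogeny classes have the same limits.
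\end{proof}

For Theorem~\ref{newforms} we use the Petersson formula for newforms \cite[Proposition 2.8]{ILS}. Let $Q$ be squarefree, $(m,Q)=1$ and $(n,Q^2)\mid Q$. Then, with $g$ running over the newforms of level $Q$,
\begin{equation}\label{petersson}
\sum_gh_g\frac{a_m(g)a_n(g)}{\sqrt{mn}}=\frac1{12}\sum_{L\mid Q}\frac{\mu(L)\,Q/L}{\prod_{p\mid(n,L)}(p+1)}\sum_{d\mid L^\infty}\frac1d\,\Delta_{Q/L}(md^2,n),
\end{equation}
where
\[
\Delta_{Q'}(a,b)=1_{a=b}-2\pi\sum_{c\equiv0\ (Q')}\frac{S(a,b;c)}cJ_1\Bigl(\frac{4\pi\sqrt{ab}}c\Bigr)
\]
and $S(a,b;c)$ is the Kloosterman sum. For fixed $Q'$, the quantity $\Delta_{Q'}(a,b)$ is a finite sum of products of normalized Fourier coefficients of cusp forms, so it is $O((ab)^\varepsilon)$. We also use Weil's bound $S(a,b;c)\ll(a,b)^{1/2}c^{1/2+\varepsilon}$ and the bound $J_1(x)\ll x^{3/4}$. The device of inserting the root number into \eqref{petersson} as a Fourier coefficient is taken from \cite{ILS}.

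\begin{proof}[Proof of Theorem \ref{newforms}]
We have $e(\ST_p)=1$, and \eqref{b-good} gives $b(\ST_p)=1+[p^{-2}]/(p-1)$. So $\theta$ is admissible. The local distribution and both sides of the limit formula are affine in each $\theta_p$. We may therefore suppose that each $\theta_p$ is of only one kind. Then every $f=g\otimes\chi$ in the family has level $N=RD^2\ell$ and root number
\begin{equation}\label{root}
\epsilon(f)=\chi(-R\ell)\,\epsilon(g)=\chi(-R\ell)\,\mu(R)\,a_{R\ell}(g).
\end{equation}
By the Hecke relations, $\prod_pw_p(a_p(f))=\sum_my_ma_m(g)/\sqrt m$, a fixed finite sum over integers $m$ prime to $RD$, with $y_1=1$. Implied constants below may depend on $\theta$.

We first find the local distribution. Fix $m$ prime to $R$ and $n\mid R$, and apply \eqref{petersson} with $Q=R\ell$. The terms with $\ell\mid L$ contribute $O(1)$. In the remaining terms, the Kloosterman sums contribute
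\[
\ll\ell\sum_{d\mid R^\infty}d^{-1/4}\sum_{c\equiv0\ (\ell)}c^{-5/4+\varepsilon}=o(\ell),
\]
and $md^2=n$ forces $m=d=n=1$. Thus \eqref{petersson} equals $\frac1{12}\phi(R)\ell\,(1_{m=n=1}+o(1))$. These moments show that, under the weights $h_g$, the $\omega_p(g)$ become independent, with law $\mathrm{Mult}_p$ for $p\mid R$ and $\ST_p$ otherwise. Twisting by $\chi$ and multiplying by the $w_p$ gives local distribution $\theta$. The total weight of the family is asymptotic to $\phi(R)\ell/12$.

Next let $n$ be prime to $RD\ell$, with $u=n/N$ in a fixed compact subset of $(0,\infty)$. By \eqref{root},
\[
\E[\epsilon(f)a_n(f)]=\frac{12+o(1)}{\phi(R)}\,\mu(R)\chi(-R\ell n)\,RD\sqrt u\,\sum_my_m\sum_gh_g\frac{a_m(g)a_{nR\ell}(g)}{\sqrt{mnR\ell}},
\]
where the $o(1)$ does not depend on $n$. Apply \eqref{petersson} to the inner sum. The terms with $\ell\mid L$ now have a factor $\ell+1$ in the denominator, and contribute $O(\ell^{-1+\varepsilon})$. In the terms with $L\mid R$ there is no diagonal contribution, and the moduli are $\ell c$ with $(R/L)\mid c$.

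The sum $S(md^2,nR\ell;\ell c)$ vanishes if $\ell\mid c$, as one sees by shifting its variable by multiples of $c$. Otherwise it equals $-S(md^2,n\bar\ell R;c)$ by twisted multiplicativity, where $\bar\ell$ is the inverse of $\ell$ modulo $Dc$. Consequently, uniformly in $n$,
\begin{equation}\label{almost-periodic}
\E[\epsilon(f)a_n(f)]=(1+o(1))\sum_{i=(m,L,d,c)}1_{\ell\nmid c}\,\psi_i(n\bar\ell)F_i(u)+o(1).
\end{equation}
Here
\[
\psi_i(a)=\chi(a)S(md^2,aR;c),\qquad F_i(u)=\frac{\kappa_{m,L}\sqrt u}{dc}\,J_1\Bigl(\frac{4\pi RDd\sqrt{mu}}c\Bigr),
\]
and the finitely many constants $\kappa_{m,L}$ do not depend on $\ell$. The function $\psi_i$ has period $Dc$. A unit modulo $Dc$ has a representative $a$ prime to $R$, and then $(md^2,aR)$ divides $mR$. So on units
\begin{equation}\label{summable}
\psi_i(a)F_i(u)\ll d^{-1/4}c^{-5/4+\varepsilon}.
\end{equation}
This is summable over $i$, because $d\mid R^\infty$.

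Let $\bar\psi_i$ be the mean of $\psi_i$ over the units modulo $Dc$, and put $F=\sum_i\bar\psi_iF_i$, a continuous function. We average \eqref{almost-periodic} over $n$ in two ways. In both, the boundedly many multiples of $\ell$ are negligible by the bound $a_n(f)\ll n^{1/2+\varepsilon}$. In both, \eqref{summable} lets us truncate to finitely many $i$ with an arbitrarily small error.

Averaging over primes, the prime number theorem in arithmetic progressions shows that the limit in the theorem exists and equals $\int_{C_1}^{C_2}F$. On the other hand, the $P$-rough numbers are equidistributed among the units modulo $Dc$ as soon as $P\ge Dc$. Averaging over them gives
\[
\lim_{P\to\infty}\lim_{\ell\to\infty}\E[S_P(f,W)]=\int_0^\infty W(u)F(u)\,du
\]
for every $W$. Proposition~\ref{general} now forces $F=M_\theta$, and the limit formula follows.

It remains to construct $\theta^{(j)}$. Every probability measure on $[-2\sqrt p,2\sqrt p]$ is a weak limit of probability measures $w\,\ST_p$ with $w$ continuous and positive. By the Weierstrass approximation theorem, we may take the $w$ to be polynomials. For $p\le j$, obtain $\theta_p^{(j)}$ from $\sigma_p$ by replacing $\mathrm{Good}_p$ with such an approximation. We choose it so that $\theta_p^{(j)}$ is within $1/j$ of $\sigma_p$ in a fixed metric for the weak topology, and so that
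\[
\Bigl\|\prod_{p\le j}b(\theta^{(j)}_p)-\prod_{p\le j}b(\sigma_p)\Bigr\|\le\frac1j.
\]
For $p>j$ put $\theta_p^{(j)}=\ST_p$. Both $\prod_{p>j}b(\ST_p)$ and $\prod_{p>j}b(\sigma_p)$ tend to $1$ in $\mathcal A$. Hence $\prod_pb(\theta^{(j)}_p)\to\prod_pb(\sigma_p)$, and we conclude by \eqref{norm}.
\end{proof}

The frequencies $r$ in \eqref{density} are dense in $(0,\infty)$, so the classical results on lacunary series do not apply to $M$. The next lemma finds large frequencies that dominate all of their neighbours.

\begin{lemma}\label{isolated}
Fix $0<\eta<1/10$. For every large $Y$ there is a prime $p\in[Y,2Y]$ such that
\[
|c(p^5)|\gg Y^{-11/2}\qquad\text{and}\qquad\sum_{0<|r-p^5|\le Y^{4-3\eta}}|c(r)|=o(Y^{-11/2}).
\]
\end{lemma}

\begin{proof}
By the Sato--Tate theorem for $\tau$ \cite{BLGHT}, there are $\gg Y/\log Y$ primes $p\in[Y,2Y]$ with $|\tau(p)|\ge p^{11/2}$. By Lemma~\ref{bounds}, they satisfy the first condition. We show that the second condition holds for all but $o(Y/\log Y)$ primes in $[Y,2Y]$.

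The intervals $I_p=\{r:|r-p^5|\le Y^{4-3\eta}\}$ are disjoint and lie above $Y^5/2$. Write $r=tn^5$, where $n$ is the product of the primes that occur in $r$ with exponent exactly $5$. Let $\hgt(t)$ be the product of the numerator and denominator of $t$, and put $\varepsilon=\eta/400$. Lemma~\ref{bounds} gives $c(r)\ll|c(t)|n^{-11/2+\varepsilon}$. It also gives
\begin{equation}\label{no-five}
\sum_t|c(t)|\,t^{9/10}\hgt(t)^{1/100}<\infty,
\end{equation}
where $t$ runs over the positive rationals in which no prime has exponent $5$. Indeed, the Euler factors of this sum are $1+O(p^{-1.04})$, the bound being weakest for $\nu=6$.

The $r\ge Y^5/2$ with $\hgt(t)>Y^\eta$ contribute to $\sum|c(r)|$ a total of
\begin{align*}
&\ll\sum_{\hgt(t)>Y^\eta}|c(t)|\sum_{n\ge Y(2t)^{-1/5}}n^{-11/2+\varepsilon}\\
&\ll Y^{-9/2+\varepsilon}\sum_{\hgt(t)>Y^\eta}|c(t)|\,t^{9/10}\hgt(t)^{1/200}\ll Y^{-9/2-\varepsilon},
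\end{align*}
by \eqref{no-five}. So for all but $O(Y^{1-\varepsilon/2})$ primes $p$, those lying in $I_p$ contribute at most $Y^{-11/2-\varepsilon/2}$.

Now suppose that $r=tn^5\in I_p$ and $\hgt(t)\le Y^\eta$. If $p\mid n$, then $r/p^5$ has denominator at most $Y^\eta$ and is within $1/Y$ of $1$, so $r=p^5$. If $p\nmid n$, then $n/p$ is a reduced fraction with
\[
|n/p-t^{-1/5}|\ll t^{-1/5}Y^{-1-3\eta}\le Y^{-1-2\eta}.
\]
Fractions of this kind with different $p$ are at least $1/(4Y^2)$ apart. Each $t$ therefore occurs for $O(Y^{1-2\eta})$ primes, and there are $O(Y^\eta\log Y)$ values of $t$. Hence for all but $O(Y^{1-\eta}\log Y)$ primes, the only $r\in I_p$ with $\hgt(t)\le Y^\eta$ is $p^5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
(1) Since $\int_0^yK(u)\,du=yJ_2(4\pi\sqrt y)$, we have
\[
\frac1y\int_0^yM(u)\,du=\sum_rc(r)J_2(rx),\qquad x=4\pi\sqrt y.
\]
Put $d_{p,\nu}=c_{p,\nu}-c_{p,\nu+1}/p$ and $d(t)=\prod_pd_{p,v_p(t)}$. By Lemma~\ref{bounds}, the numbers $d_{p,-2}$, $d_{p,-1}$ and $d_{p,0}-1$ are $O(p^{-2})$, and $\sum_t|d(t)|t^s$ converges for $-1/4\le s\le1/2$. Setting $z=1$ in Definition~\ref{def-c} gives $\sum_\nu c_{p,\nu}=(1-1/p)^{-1}$, and so $\sum_td(t)=1$. Comparing Euler factors gives $c(r)=\sum_{n\ge1}d(rn)/n$. As $J_2(x)\ll x^{-1/2}$, we may rearrange to obtain
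\[
\sum_rc(r)J_2(rx)=\sum_td(t)\Sigma(tx),\qquad\Sigma(x)=\sum_{n\ge1}\frac{J_2(x/n)}n.
\]

We claim that $\Sigma(x)=1/2+O(x^{-1/4})$ for all $x>0$. For $x\le1$ this holds because $\Sigma(x)=O(1)$. For $x>1$ let $\varphi(v)=J_2(x/v)/v$. Then $\int_0^\infty\varphi(v)\,dv=\int_0^\infty J_2(v)\,dv/v=1/2$, and
\[
\varphi(v)\ll(xv)^{-1/2},\qquad\varphi'(v)\ll x^{-1/2}v^{-3/2}+x^{1/2}v^{-5/2}.
\]
By the first bound, the sum and the integral of $\varphi$ over $v\le\sqrt x$ are both $O(x^{-1/4})$. By Euler summation, the sum and the integral over $v>\sqrt x$ differ by $O(x^{-1/4})$. This proves the claim, and summing it against $d(t)$ gives the first formula in (1).

We can write $\mathcal M(y)=y^{-1}\int_{y/2}^yM(u)w(u/y)\,du$, where $w$ is a smooth function on $[1/2,1]$ with integral $1$. The second formula follows from the first on integrating by parts.

(2) For $u$ in a compact set, $K(r^2u)\ll r^{1/2}$, and its derivative in $u$ is $O(r^{3/2})$. Hence $K(r^2u)-K(r^2u')\ll r^{1/2+\alpha}|u-u'|^\alpha$ for $0\le\alpha\le1$. By Lemma~\ref{bounds}, the series $\sum|c(r)|r^{1/2+\alpha}$ converges for $\alpha<2/5$.

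(3) The asymptotic expansion of $J_1$ gives
\[
K(y^2)=\sqrt{2y}\cos(4\pi y-3\pi/4)+K_0(y),\qquad K_0'(y)\ll y^{-1/2}\quad(y>0).
\]
Since $\sum|c(r)|\sqrt r$ converges, $M(x^2)$ differs by a continuously differentiable function from $\sqrt{2x}\,\Phi(x)$, where
\[
\Phi(x)=\sum_rc(r)\sqrt r\cos(4\pi rx-3\pi/4)
\]
is bounded on $\mathbb R$. Suppose that (3) fails for some $u_0=x_0^2$ and some $\alpha$, which we may take in $(3/4,1]$. Then $\Phi(x_0+h)-\Phi(x_0)\ll|h|^\alpha$ for all real $h$.

Choose $\eta\in(0,1/10)$ with $\alpha(4-3\eta)>3$. Let $p$ be given by Lemma~\ref{isolated}, and put $U=Y^{4-3\eta}$. Take a Schwartz function $\psi$ whose Fourier transform $\mathcal F\psi(\xi)=\int\psi(h)e^{-2\pi ih\xi}dh$ is supported in $[-1,1]$ and equals $1$ at $0$. Consider
\[
I=\int_{\mathbb R}\bigl(\Phi(x_0+h)-\Phi(x_0)\bigr)e^{-4\pi ip^5h}\,U\psi(Uh)\,dh.
\]
Our assumption gives $I\ll U^{-\alpha}=o(Y^{-3})$. We can also integrate term by term. The constant term and the negative frequencies contribute nothing, and so
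\[
I=\frac12\sum_rc(r)\sqrt r\,e^{i(4\pi rx_0-3\pi/4)}\,\mathcal F\psi\Bigl(\frac{2(p^5-r)}U\Bigr).
\]
By Lemma~\ref{isolated}, the term $r=p^5$ has absolute value $\gg Y^{-3}$, while the other terms sum to $o(Y^{-3})$. This is a contradiction for large $Y$.
\end{proof}

\begin{remark}\label{others}
Let $\theta_p$ be the law of $\omega_p$ under the normalized Haar measure on $\mathcal P_p$. This is the local distribution in the height ordering. For $p\ge5$ it has the form of Definition~\ref{def-sigma}, with $\beta_p$ replaced by $1/p$ and $\gamma_p$ by a quantity that is $O(p^{-2})$. Comparing Proposition~\ref{general} with \cite[Theorem 2]{SS} shows that the density in \cite[Conjecture 1]{SS} is $M_\theta$. Likewise, \eqref{b-good} and \eqref{birch} show that the density predicted in \cite[\S1.5]{SS} for prime conductors is $M_\theta$ with $\theta_p=\mathrm{Good}_p$.

In both cases every $\theta_p$ is invariant under $a\mapsto-a$, and the numbers $b_{2\nu}(\theta_p)$ satisfy the estimates of Lemma~\ref{bounds}. (Positivity for $\nu=0$ holds because $a_{p^2}(E)<p^2$ for every elliptic curve.) These are the only properties of $\sigma$ used in the proofs of Theorems~\ref{newforms} and~\ref{shape}. So both densities are limits of murmuration densities over primes of families of newforms, both have mean value $1/2$, and both are nowhere differentiable.
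\end{remark}

\end{document}
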